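# Bilinear Approximation of Convolution Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best rank-$m$ approximation of a convolution kernel $f(x-y)$ in $L_2$ is read off from the Fourier coefficients of $f$. Much less is known in $L_p$ for $p<2$. Temlyakov asked in 2003 for a proof that the Rudin–Shapiro kernel $R_N(x-y)$ stays at $L_1$ distance of order $N^{1/2}$ from kernels of low rank. We show that this is false: at rank proportional to $N$, the distance is $N^{o(1)}$. More generally, for every trigonometric polynomial of degree $N$ and every rank $N^{1-o(1)}$, we bound the $L_p$ error from both sides in terms of the singular values of the kernel. The bounds match up to a factor $N^{o(1)}$ and a constant factor in the rank. We deduce that convolution kernels of Sobolev smoothness $r$ are approximable in $L_p$, $p<2$, polynomially faster than $m^{-r}$, and that no Toeplitz matrix with bounded entries is $\ell_1$-rigid.

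## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. A kernel on $\mathbb T^2$ has *rank at most* $m$ if it is a sum of at most $m$ products $u(x)v(y)$. For $f\in L_p(\mathbb T)$, the error of *best bilinear approximation* of the convolution kernel $f(x-y)$ is
$$
\Theta_m(f)_p:=\inf\Big\|f(x-y)-\sum_{s\le m}u_s(x)v_s(y)\Big\|_{L_p(\mathbb T^2)},
$$
where the infimum is over $u_s,v_s\in L_p(\mathbb T)$. We write $\Theta_m(f)_{p,\infty}$ when the $L_p$ norm is taken in $x$ and the supremum norm in $y$. Thus $\Theta_m(f)_p\le\Theta_m(f)_{p,\infty}$, and the larger quantity measures how well a single $m$-dimensional space approximates all translates of $f$. Functions are complex-valued. For real $f$, taking real parts at most doubles the rank.

### 1.1 Singular values and Temlyakov's problem

The singular values of the kernel $f(x-y)$ are the numbers $|\hat f(k)|$. Arrange them as $\sigma_1(f)\ge\sigma_2(f)\ge\cdots$. By Schmidt's theorem [Sch07],
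$$
\Theta_m(f)_2^2=\sum_{j>m}\sigma_j(f)^2 .
$$

A natural test case for other norms is the Rudin–Shapiro polynomial $R_N$. It has $N$ coefficients $\pm1$ and satisfies $\|R_N\|_\infty\le5\sqrt N$ [Rud59]. Its $L_1$ and $L_2$ norms are therefore comparable, and $\Theta_m(R_N)_2\asymp\sqrt N$ for $m\le N/2$. One may expect the same in $L_1$. Open Problem 5.6 of Temlyakov's survey [Tem03], in the form recorded by Malykhin [Mal22], asks to prove that
$$
\Theta_m(R_N)_1\gtrsim N^{1/2}. \tag{1}
$$
The range of interest is $m$ proportional to $N$.

### 1.2 Our contribution

We disprove (1) in this range, and already for $m=N^{1-c}$ with a universal $c>0$.

The reason is not special to $R_N$. In Section 2 we show that, at ranks $N^{1-o(1)}$, the $L_1$ error for any polynomial of degree $N$ is governed by the largest discarded singular value. For comparison, the $L_2$ error is the Euclidean norm of all discarded singular values. We give a corresponding statement for each $1\le p\le 2$.

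In Section 3 we apply this to Sobolev classes and to Toeplitz matrices.

The main tool is Lemma 6. The Fourier transform of a product of $n$ small cyclic groups equals $i^H$, where $H$ is a sum of $n$ commuting matrices, each acting on one factor. The spectrum of $H$ consists of integers and is concentrated. On the bulk of the spectrum, $i^H$ agrees with a polynomial in $H$ of low degree, and such a polynomial has small absolute row and column sums. The rest of the spectrum contributes a matrix of low rank.

All proofs are in Section 4.

### 1.3 Related work

**Bilinear approximation.** Temlyakov studied the quantities $\Theta_m(f)$ for smoothness classes and related them to Kolmogorov widths; see [Tem86, Tem03]. Malykhin [Mal22] proved that *some* polynomials of degree $N$ in two variables, bounded by $1$, stay at constant $L_1$ distance from all kernels of rank $cN$. Our results show that such polynomials cannot be functions of $x-y$.

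**Matrix rigidity.** A matrix is rigid if many entries must be changed to lower its rank. Alman and Williams [AW17] showed that Walsh–Hadamard matrices are not rigid, by interpolating a polynomial on the bulk of a binomial distribution. Our use of interpolation descends from theirs, but we apply it to eigenvalues instead of entries.

Dvir and Liu [DL20] showed that Fourier, circulant and Toeplitz matrices are not rigid. From their work we take the use of moduli with many small prime factors, the passage from Fourier matrices to circulants by diagonalization, and the idea of embedding into a circulant of convenient size. Their theorem counts the changed entries and does not bound their size, so it gives no estimate in $L_1$.

**Approximation in $L_p$ for $p<2$.** The closest earlier work is [Mal22]. It bounds the entries in the construction of [AW17] and obtains approximations of the Walsh system in $L_p$, $p<2$. It also points out the difficulty of doing the same for [DL20], and asks for explicit $\ell_1$-rigid matrices. For the trigonometric system, [Mal24] gives approximations in measure and in $L_p$ with $p<1$.

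**Notation.** We write $e(x)=\exp(2\pi i x)$, and logarithms are natural unless a base is shown. The letters $c,C$ denote positive universal constants that may vary between occurrences. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide such constants unless stated otherwise. For $0<\delta\le1$, let
$$
\psi(\delta):=\sqrt{\delta\log(2/\delta)} .
$$

For a matrix $A$, let $\|A\|$ be the spectral norm and $\|A\|_*$ the nuclear norm, and put
$$
\|A\|_{\rm rc}:=\max\Big\{\max_x\sum_y|A_{xy}|,\ \max_y\sum_x|A_{xy}|\Big\}.
$$
This norm is submultiplicative. It is unchanged by taking adjoints or by tensoring with an identity matrix, and it does not increase on passing to a submatrix.

For a finite abelian group $G$, a *$G$-circulant* is a matrix $(g(x-y))_{x,y\in G}$. It is diagonalized by the unitary Fourier matrix of $G$.

## 2. Polynomial kernels

Our main result is the following upper bound.

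**Theorem 1.** *Let $f$ be a trigonometric polynomial of degree at most $N$, and let $1\le p\le2$. Let $m$ be an integer with $1\le m\le N/3$, and define $\delta$ by $m=N^{1-\delta}$. Then*
$$
\Theta_{2m}(f)_{p,\infty}\le\sigma_{m+1}(f)\,N^{1-1/p+C\psi(\delta)} .
$$

For $p=1$, the proof gives the same bound with the roles of $x$ and $y$ exchanged, for the same approximant. By Schur's test, convolution with $f$ is therefore within $\sigma_{m+1}(f)N^{C\psi(\delta)}$ of one operator of rank at most $2m$, simultaneously on all the spaces $L_u(\mathbb T)$, $1\le u\le\infty$.

A standard trace duality argument shows that Theorem 1 is sharp up to $N^{o(1)}$, and a constant factor in the rank, whenever $m=N^{1-o(1)}$.

**Theorem 2.** *For $1\le p\le2$, $f\in L_p(\mathbb T)$ and every integer $m\ge1$,*
$$
\Theta_m(f)_p\ge\tfrac12\,\sigma_{2m}(f)\,m^{1-1/p}.
$$

Together, the two theorems settle Temlyakov's problem.

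**Corollary 3.** *Let $f$ have degree at most $N$ and Fourier coefficients of modulus at most $1$, at least $N$ of which have modulus $1$. In particular, one may take $f=R_N$.*

*(a) Fix $0<\kappa\le1/2$ and let $m=\lfloor\kappa N\rfloor$. For $1\le p\le2$ and all large $N$,*
$$
c_\kappa N^{1-1/p}\le\Theta_m(f)_p\le\Theta_m(f)_{p,\infty}\le N^{1-1/p}\exp\big(C_\kappa\sqrt{\log N\,\log\log N}\big).
$$

*(b) Fix $0<\varepsilon\le1/2$ and let $\delta=c\varepsilon^2/\log(1/\varepsilon)$. For all large $N$ and all $m\ge N^{1-\delta}$, we have $\Theta_m(f)_{1,\infty}\le N^\varepsilon$.*

Thus the exponent $1/2$ in (1) must be replaced by $0$. We do not determine the subpolynomial factor in part (a).

## 3. Sobolev kernels and Toeplitz matrices

### 3.1 Sobolev classes

For $r>0$, let $W^r_q$ be the class of functions on $\mathbb T$ with mean zero whose Weyl derivative satisfies $\|f^{(r)}\|_q\le1$. When $p\le q$, the Kolmogorov $m$-width of this class in $L_p$ has order $m^{-r}$ [Pin85], and trigonometric approximation gives $\Theta_m(f)_{p,\infty}\lesssim m^{-r}$. For $p=2\le q$, this rate cannot be improved over the class. For $p<\min(q,2)$, it always can.

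**Theorem 4.** *Let $1\le p<q\le\infty$ with $p<2$, let $r>0$, and put*
$$
\alpha:=\frac1p-\frac1{\min(q,2)}>0 .
$$
*The following bounds hold for all $m\ge1$. The implied constants may depend on $p,q,r$ and $\varepsilon$.*

*(a) There is $\beta=\beta(p,q,r)>0$ such that $\sup_{f\in W^r_q}\Theta_m(f)_{p,\infty}\lesssim m^{-r-\beta}$.*

*(b) If $0<\varepsilon\le1/2$ and $r\ge C\varepsilon^{-1}\log(1/\varepsilon)$, then $\sup_{f\in W^r_q}\Theta_m(f)_{p,\infty}\lesssim m^{-r-\alpha+\varepsilon}$.*

*(c) For every $r>0$, $\sup_{f\in W^r_q}\Theta_m(f)_p\gtrsim m^{-r-\alpha}$.*

So the translates of any one function in $W^r_q$ are polynomially easier to approximate than the whole class. The gain in the exponent is $\alpha-O(\log r/r)$ as $r\to\infty$. Its exact value for a fixed $r$ remains open.

### 3.2 Toeplitz matrices

Following [Mal22], a family of $N\times N$ sign matrices is *$\ell_1$-rigid* if, for some $c>0$, its entrywise $\ell_1$ distance from the matrices of rank at most $cN$ is at least $cN^2$. The next theorem rules out every Toeplitz candidate, including random Toeplitz matrices and Paley circulants.

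**Theorem 5.** *Let $A$ be an $N\times N$ Toeplitz matrix with entries of modulus at most $1$. Let $m=N^{1-\delta}$ be an integer with $1\le m\le N/3$. There is a matrix $B$ of rank at most $2m$ such that*
$$
\|A-B\|_{\rm rc}\le N^{1/2+C\psi(\delta)} .
$$
*Conversely, for every $N$ there is a Toeplitz sign matrix $A$ such that $\sum_{x,y}|A_{xy}-B_{xy}|\ge cN^{3/2}$ for all $B$ of rank at most $cN$.*

## 4. Proofs

We use the Fejér and de la Vallée Poussin kernels
$$
K_n(x)=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)e(kx)\ge0,\qquad V_n=2K_{2n}-K_n .
$$
The coefficients $\hat V_n(k)$ equal $1$ for $|k|\le n$ and vanish for $|k|\ge2n$. Since $\|V_n\|_1\le3$ and $\|V_n\|_\infty=3n$,
$$
\|V_n\|_p\le3n^{1-1/p}. \tag{2}
$$
For every integer $M\ge n$ and every real $z$, we also have
$$
\frac1M\sum_{a=0}^{M-1}\big|V_n(z+a/M)\big|\le5 . \tag{3}
$$
Indeed, averaging over $a$ keeps only the frequencies divisible by $M$. The average of $K_n$ is therefore $1$, and the average of $K_{2n}$ is at most $1+2\cdot\frac12=2$.

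### 4.1 A structural lemma

We begin with groups that have many small factors.

**Lemma 6.** *Let $G=\mathbb Z_{a_1}\times\dots\times\mathbb Z_{a_n}$ with $1\le a_j\le P$, and let $F$ be its unitary Fourier matrix. For every integer $1\le T\le n$, one can write $F=L+S$ with*
$$
\operatorname{rank}L\le2|G|\,e^{-2T^2/(9n)},\qquad\|S\|_{\rm rc}\le\big(21n\sqrt P/T\big)^{2T}.
$$
*Consequently, every $G$-circulant $A$ can be written as $A=B+E$ with*
$$
\operatorname{rank}B\le4|G|\,e^{-2T^2/(9n)},\qquad\|E\|_{\rm rc}\le\big(21n\sqrt P/T\big)^{4T}\,\|A\| .
$$

*Proof.* Let $F_a=(a^{-1/2}e(xy/a))_{x,y\in\mathbb Z_a}$. Its square is the permutation matrix of $x\mapsto-x$, so $F_a^4=I$. For $l\in\{0,1,2,3\}$, the orthogonal projection onto its eigenspace with eigenvalue $i^l$ is
$$
\Pi_l=\frac14\sum_{u=0}^3i^{-lu}F_a^u .
$$
Each power of $F_a$ has $\|\cdot\|_{\rm rc}$-norm at most $\sqrt a$. Hence $H_a:=\sum_{l=0}^3 l\,\Pi_l$ satisfies $\|H_a\|_{\rm rc}\le6\sqrt a$. We have $F=F_{a_1}\otimes\dots\otimes F_{a_n}$. Define
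$$
H:=\sum_{j=1}^nI\otimes\dots\otimes H_{a_j}\otimes\dots\otimes I,\qquad\text{so that}\qquad\|H\|_{\rm rc}\le6n\sqrt P .
$$

Choose an orthonormal eigenbasis of each $F_{a_j}$, and form the tensor product basis of $\mathbb C^G$. On a basis vector whose factors have eigenvalues $i^{l_1},\dots,i^{l_n}$, the matrix $H$ acts as $h=l_1+\dots+l_n$, and $F$ acts as $i^h$.

For a uniformly random basis vector, the $l_j$ are independent and lie in $[0,3]$. Let $\mu$ be the mean of $h$. By Hoeffding's inequality, at most $2|G|e^{-2T^2/(9n)}$ basis vectors have $|h-\mu|\ge T$.

Put $h_0=\lceil\mu\rceil-T$ and
$$
\varphi(z):=i^{h_0}\sum_{\nu=0}^{2T}(i-1)^\nu\binom{z-h_0}{\nu}.
$$
An integer $h$ with $|h-\mu|<T$ satisfies $0\le h-h_0\le2T$. For such $h$, the binomial theorem gives $\varphi(h)=i^h$. Set $S=\varphi(H)$ and $L=F-S$. Then $L$ annihilates every basis vector with $|h-\mu|<T$, which proves the rank bound.

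For $0\le u<2T$ we have $|h_0+u|\le4n$, and so $\|H-(h_0+u)I\|_{\rm rc}\le10n\sqrt P$. Since $10\,|i-1|\le15$, submultiplicativity gives
$$
\|S\|_{\rm rc}\le\sum_{\nu=0}^{2T}\frac{(15n\sqrt P)^\nu}{\nu!}\le\Big(\frac{15e\,n\sqrt P}{2T}\Big)^{2T}\le\Big(\frac{21n\sqrt P}{T}\Big)^{2T}.
$$
Here we used $\sum_{\nu\le D}z^\nu/\nu!\le(ez/D)^D$ for $z\ge D$.

Finally, write $A=F^*\Delta F$ with $\Delta$ diagonal, so that $\|\Delta\|_{\rm rc}=\|A\|$. Then
$$
A=(F^*\Delta L+L^*\Delta S)+S^*\Delta S .
$$
Take the term in parentheses as $B$ and the last term as $E$. ∎

### 4.2 Proof of Theorem 1

The theorem rests on a version of Lemma 6 for cyclic groups, which is proved in Section 4.3.

**Proposition 7.** *Let $m=N^{1-\delta}$ be an integer with $1\le m\le N/3$. There is an integer $M$ with $3N\le M\le N(N/m)^3$ such that every $\mathbb Z_M$-circulant $A$ can be written as $A=B+E$ with*
$$
\operatorname{rank}B\le m,\qquad\|E\|_{\rm rc}\le N^{C\psi(\delta)}\|A\| .
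$$

Write $f=f_0+f_1$, where $f_0$ contains the $m$ largest Fourier coefficients of $f$. Since $e(k(x-y))=e(kx)e(-ky)$, the kernel $f_0(x-y)$ has rank at most $m$. All coefficients of $f_1$ have modulus at most $\sigma_{m+1}(f)$.

Take $M$ from Proposition 7, and define
$$
A_{ab}=\frac1M f_1\Big(\frac{a-b}M\Big),\qquad a,b\in\mathbb Z_M .
$$
Because $M\ge2N+1$, the eigenvalues of this circulant are the coefficients $\hat f_1(k)$, $|k|\le N$, together with zeros. Hence $\|A\|\le\sigma_{m+1}(f)$.

If $g$ has degree at most $N$, then $z\mapsto g(z)V_N(x-z)$ has degree less than $M$. Its integral therefore equals its average over the points $a/M$, that is,
$$
g(x)=\frac1M\sum_a g(a/M)\,V_N(x-a/M).
$$
Applying this in each variable gives
$$
f_1(x-y)=\frac1M\sum_{a,b}V_N(x-a/M)\,A_{ab}\,V_N(y-b/M).
$$

Substitute $A=B+E$. The matrix $B$ contributes a kernel of rank at most $m$. For every $y$, by (2) and (3), the contribution of $E$ has norm in $L_p(dx)$ at most
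$$
\frac1M\sum_b|V_N(y-b/M)|\sum_a|E_{ab}|\,\|V_N\|_p\le15\,N^{1-1/p}\|E\|_{\rm rc}.
$$
The same estimate holds with $x$ and $y$ exchanged. The factor $15$ is absorbed into $N^{C\psi(\delta)}$, since $\psi(\delta)\log N\gtrsim\delta\log N\ge1$. ∎

### 4.3 Proof of Proposition 7

The factors of a large cyclic group cannot all be small and of bounded size, since they must be coprime. To get around this, we split the index into digits and reuse the same primes for every digit. The next lemma, proved in Section 4.4, shows that this costs only a constant factor per digit.

**Lemma 8.** *Let $b\ge2$, $s\ge1$ and $Q\ge3b$ be integers, and let $M=b^s$. Every $\mathbb Z_M$-circulant $A$ is a principal submatrix of a $\mathbb Z_Q^s$-circulant $\tilde A$ with $\|\tilde A\|\le5^s\|A\|$.*

Put $t=\log(N/m)\ge1$ and $\ell=1/\delta$. Then $\log N=t\ell$ and
$$
\psi(\delta)\log N=t\sqrt{\ell\log(2\ell)} .
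$$
Let $\ell_0$ be a large universal constant. If $\ell\le\ell_0$, take $M=3N$ and $B=0$. In this case $\|A\|_{\rm rc}\le\sqrt M\|A\|\le N\|A\|$ and $\psi(\delta)\gtrsim1$, so the claim holds. From now on, assume $\ell>\ell_0$.

**The digits.** Let $s=\lceil t\rceil\in[t,2t]$, $b=\lceil(3N)^{1/s}\rceil$ and $M=b^s$. Then
$$
3N\le M\le3\cdot2^sN\le e^{3t}N,\qquad \ell/2\le\log b\le\ell+2 .
$$

**The modulus.** Let $\rho_1<\rho_2<\cdots$ be the odd primes, and let $j$ be the least index with $\rho_1\cdots\rho_j>3b$. Set
$$
Q=2^a\rho_1\cdots\rho_{j-1},
$$
where $a\ge0$ is the least integer for which $Q\ge3b$. Then $Q<6b$, and so $2^a<2\rho_j$. Chebyshev's estimates give $\rho_j\asymp\ell$ and $j\asymp\ell/\log\ell$. We choose $\ell_0$ so large that $j\ge64$.

By the Chinese remainder theorem, $G=\mathbb Z_Q^s$ is isomorphic to a product of $n=sj$ cyclic groups, each of order at most $P=2\rho_j\lesssim\ell$. Moreover,
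$$
|G|\le6^sM\le e^{7t}N .
$$

**The decomposition.** Let $T=\lceil7\sqrt{nt}\,\rceil$. Since $n\ge64t$, we have $T\le8\sqrt{nt}\le n$. Since $n\le2tj$, we also have $T\lesssim t\sqrt j$ and $n/T\le\sqrt j$.

Apply Lemma 6 to the matrix $\tilde A$ of Lemma 8, and restrict both summands to the rows and columns of $A$. This gives $A=B+E$ with
$$
\operatorname{rank}B\le4e^{7t}N\,e^{-98t/9}\le e^{-t}N=m .
$$
It also gives $\|E\|_{\rm rc}\le e^{\Gamma}\|A\|$, where
$$
\Gamma=s\log5+4T\log\big(21\sqrt{jP}\big)\lesssim t\sqrt j\,\log\ell\lesssim t\sqrt{\ell\log\ell}\le\psi(\delta)\log N .
$$
∎

### 4.4 Proof of Lemma 8

Write $A_{xy}=g(x-y)$, where
$$
g(z)=\frac1M\sum_{k=0}^{M-1}\lambda_k\,e(kz/M),\qquad|\lambda_k|\le\|A\| .
$$
For $w=(w_0,\dots,w_{s-1})\in\mathbb Z^s$, put
$$
\gamma(w)=g\Big(\sum_{j=0}^{s-1}w_jb^j\Big)\prod_{j=0}^{s-1}\hat V_b(w_j).
$$
Define $\tilde g$ on $\mathbb Z_Q^s$ by summing $\gamma$ over each residue class modulo $Q$. Let $\tilde A$ be the corresponding circulant.

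Suppose that $|w_j|<b$ for all $j$. Any other $w'\equiv w\pmod Q$ has a coordinate of modulus greater than $2b$, so $\gamma(w')=0$. Hence $\tilde g(w)=g(\sum_jw_jb^j)$. Identifying each $x\in\{0,\dots,M-1\}$ with its vector of digits in base $b$ therefore exhibits $A$ as a principal submatrix of $\tilde A$.

The eigenvalue of $\tilde A$ at $\xi\in\mathbb Z_Q^s$ is
$$
\sum_{w\in\mathbb Z^s}\gamma(w)\,e(-\xi\cdot w/Q)=\frac1M\sum_{k=0}^{M-1}\lambda_k\prod_{j=0}^{s-1}V_b\Big(\frac{kb^j}M-\frac{\xi_j}Q\Big).
$$
Write $k=\sum_uk_ub^u$ in base $b$. Modulo $1$, the number $kb^j/M$ equals $k_{s-1-j}/b$ plus a function of the digits $k_u$ with $u<s-1-j$.

Take absolute values, and average over $k_{s-1},k_{s-2},\dots,k_0$ in this order. At each step, exactly one of the remaining factors involves the current digit. By (3) with $M=n=b$, the average of that factor is at most $5$, whatever the other digits are. The eigenvalue thus has modulus at most $5^s\|A\|$. ∎

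### 4.5 Proofs of Theorem 2 and Corollary 3

Let $\Lambda$ be a set of $2m$ frequencies carrying the largest coefficients of $f$. Let $\eta(x,y)$ be the difference between $f(x-y)$ and a kernel of rank at most $m$. Consider the matrix
$$
Z_{kl}=\iint\eta(x,y)\,e(-kx)e(ly)\,dx\,dy,\qquad k,l\in\Lambda .
$$
It differs from $\operatorname{diag}(\hat f(k))_{k\in\Lambda}$ by a matrix of rank at most $m$. Hence at least $m$ of its singular values are at least $\sigma_{2m}(f)$, and $\|Z\|_*\ge m\,\sigma_{2m}(f)$.

Choose a unitary matrix $U$ with $\sum_{k,l}U_{kl}Z_{kl}=\|Z\|_*$, and set
$$
\zeta(x,y)=\sum_{k,l\in\Lambda}U_{kl}\,e(-kx)e(ly).
$$
Then $\|\zeta\|_\infty\le2m$ and $\|\zeta\|_2=\sqrt{2m}$. For the conjugate exponent $p'\ge2$, it follows that $\|\zeta\|_{p'}\le(2m)^{1/p}$. By Hölder's inequality,
$$
m\,\sigma_{2m}(f)\le\iint\eta\,\zeta\le(2m)^{1/p}\|\eta\|_p .
$$
This proves Theorem 2.

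The lower bound in Corollary 3(a) follows because $\sigma_{2m}(f)=1$. For the upper bound, apply Theorem 1 with $\lfloor m/2\rfloor$ in place of $m$. Its parameter $\delta$ is then of order $1/\log N$, with constants depending on $\kappa$.

For part (b), choose $c$ so small that $C\psi(\delta)\le\varepsilon/2$. Apply Theorem 1 with $\lfloor N^{1-\delta}/2\rfloor$ in place of $m$. The corresponding parameter is $\delta+O(1/\log N)$, so the bound is at most $N^\varepsilon$ for large $N$. ∎

### 4.6 Proof of Theorem 4

**A convenient form of Theorem 1.** Let $C\ge1$ be the constant in Theorem 1, and let $0<\varepsilon\le1/2$. Put $\delta_0=(\varepsilon/2C)^2$. The inequality $\delta\log(\delta_0/\delta)\le\delta_0$ and the arithmetic–geometric mean inequality give
$$
C\psi(\delta)\le C\sqrt{\delta\log(2/\delta_0)}+\frac\varepsilon2\le\varepsilon+\lambda\delta,
\qquad
\lambda=\lambda(\varepsilon):=\frac{C^2\log(2/\delta_0)}{2\varepsilon}.
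$$
Note that $\lambda\le C'\varepsilon^{-1}\log(1/\varepsilon)$ for a universal $C'$. For $g$ of degree at most $N$ and $1\le n\le N/3$, Theorem 1 now yields
$$
\Theta_{2n}(g)_{p,\infty}\le\sigma_{n+1}(g)\,N^{1-1/p+\varepsilon}\,(N/n)^{\lambda}. \tag{4}
$$

**Upper bounds.** In the rest of this proof, implied constants may depend on $p,q,r,\varepsilon$. We may assume that $m$ is large. Let $\bar q=\min(q,2)\in(1,2]$, so that $W^r_q\subset W^r_{\bar q}$. Let $S_n$ denote the $n$-th partial Fourier sum.

Fix $0<\theta\le1$, and set
$$
J=\lceil\theta\log_2m\rceil,\qquad n=\Big\lfloor\frac m{48J}\Big\rfloor,\qquad N_j=2^jN_0,
$$
where $N_0$ is the largest power of two not exceeding $m/8$. Decompose $f\in W^r_q$ as
$$
f=S_{N_0}f+\sum_{j=1}^Jf_j+(f-S_{N_J}f),\qquad f_j=S_{N_j}f-S_{N_{j-1}}f .
$$

The first term gives a kernel of rank at most $m/4$, which we keep exactly. We discard the last term, whose $L_p$ norm is $\lesssim N_J^{-r}\lesssim m^{-r(1+\theta)}$ by Fact A.3. We approximate each $f_j$ with rank $2n$. The total rank is at most $m/4+2Jn\le m$.

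The Hausdorff–Young inequality, applied to $f^{(r)}$, gives
$$
\sigma_{n+1}(f_j)\le N_{j-1}^{-r}\,n^{-1+1/\bar q}.
$$
For $1\le j\le J$ we have $m/8\le N_j\le m^{1+\theta}$ and $n\le N_j/3$. Moreover, $m/n\lesssim\log m$. Hence (4) gives
$$
\Theta_{2n}(f_j)_{p,\infty}\lesssim N_j^{-r-\alpha+\varepsilon}\,(N_j/n)^{\lambda+1}
\lesssim(\log m)^{\lambda+1}\,m^{-r-\alpha+\varepsilon+\theta(\lambda+2-r)_+}.
$$
Summing over $j$, we obtain
$$
\Theta_m(f)_{p,\infty}\lesssim(\log m)^{\lambda+2}\,m^{-r-\alpha+\varepsilon+\theta(\lambda+2-r)_+}+m^{-r(1+\theta)}. \tag{5}
$$

For part (a), take $\varepsilon=\alpha/2$ and $\theta=\alpha/(4\lambda+8)$. Then (5) gives the claim with $\beta=\min(\alpha/8,\,r\theta)$.

For part (b), use (5) with $\theta=1$ and with $\varepsilon/2$ in place of $\varepsilon$. The hypothesis on $r$ ensures that $r\ge\lambda(\varepsilon/2)+2$. The positive part then vanishes, and $m^{-2r}\le m^{-r-\alpha}$.

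**Lower bound.** Define
$$
g=\begin{cases}m^{-r-1+1/q}\,(V_m-1),&q\le2,\\[2pt] m^{-r-1/2}\,\operatorname{Re}\big(e(x)R_m(x)\big),&q>2,\end{cases}
$$
with $R_m$ as in Fact A.4. In both cases, $g$ has mean zero and degree at most $2m$. Also $\|g\|_q\lesssim m^{-r}$, by (2) or by Fact A.4. By Bernstein's inequality, a constant multiple of $g$ belongs to $W^r_q$. Finally, $\sigma_{2m}(g)\ge\frac12m^{-r-1+1/\bar q}$, so Theorem 2 gives part (c). ∎

### 4.7 Proof of Theorem 5

Write $A_{xy}=a_{x-y}$, and take $M$ from Proposition 7. Then $A$ is a submatrix of the $\mathbb Z_M$-circulant whose generating function equals $a_z$ for $|z|<N$ and vanishes elsewhere. By Parseval's identity, the eigenvalues of this circulant satisfy $\sum_k|\lambda_k|^2\le2MN$.

Remove the $m$ eigenvalues of largest modulus, at a cost of $m$ in rank. What remains is a circulant of spectral norm at most
$$
\sqrt{2MN/m}\le\sqrt{2N}\,(N/m)^2=\sqrt2\,N^{1/2+2\delta}.
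$$
Apply Proposition 7 to this circulant, and restrict to the rows and columns of $A$. Since $\delta\lesssim\psi(\delta)$, the upper bound follows.

For the converse, let $a_{-N+1},\dots,a_{N-1}$ be the coefficients of $R_{2N-1}$. Then $\|A\|^2\le\|R_{2N-1}\|_\infty^2\le50N$, while the squared singular values of $A$ sum to $N^2$. Hence at least $3N/200$ singular values are at least $\sqrt N/2$.

If $\operatorname{rank}B\le N/200$, then at least $N/100$ singular values of $A-B$ are at least $\sqrt N/2$. Therefore
$$
\sum_{x,y}|A_{xy}-B_{xy}|\ge\|A-B\|_*\ge N^{3/2}/200 .
$$
∎

## Appendix A. Existing results

For reference, we list the classical facts used above.

**Fact A.1** (Hoeffding [Hoe63]). If $l_1,\dots,l_n$ are independent with values in $[0,3]$, and their sum $h$ has mean $\mu$, then $\mathbb P(|h-\mu|\ge T)\le2e^{-2T^2/(9n)}$.

**Fact A.2** (Chebyshev; see [HW08, Chapter XXII]). If $\rho_j$ is the $j$-th odd prime, then $\log(\rho_1\cdots\rho_j)\asymp\rho_j\asymp j\log j$ for $j\ge2$.

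**Fact A.3** (See [Zyg02, Tem18]). Let $r>0$.

- *Hausdorff–Young inequality.* For $1<q\le2$, we have $\|\hat g\|_{\ell_{q'}}\le\|g\|_q$, where $1/q+1/q'=1$.
- *Partial sums.* For $1<q<\infty$ and $f\in W^r_q$, we have $\|f-S_nf\|_q\le C_{q,r}\,n^{-r}$.
- *Bernstein's inequality.* For $1\le q\le\infty$ and $g$ of degree at most $n$, we have $\|g^{(r)}\|_q\le C_r\,n^r\|g\|_q$.

**Fact A.4** (Rudin [Rud59]). The Rudin–Shapiro signs $\epsilon_k=\pm1$ have the property that $R_N(x)=\sum_{k=0}^{N-1}\epsilon_ke(kx)$ satisfies $\|R_N\|_\infty\le5\sqrt N$ for every $N$.
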